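\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Ican}{I_{\mathrm{can}}}
\newcommand{\IRW}{I_{\mathrm{RW}}}
\newcommand{\Iaux}{I_{\mathrm{aux}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\darg}{darg}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Conf}{Conf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

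\title{Canonical integrals, RW-integrals, and an average over the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Portner proved that the primitive canonical integral of a graph, or of a real $2n\times n$ matrix, equals its Rossi--Willwacher integral. We give a short, self-contained proof. Expanding a Pfaffian expresses the canonical form as an integral over the unit sphere of $\C^n$, and one application of Fubini's theorem then turns one integral into the other. The argument needs no cut-off, passage to a limit, Stokes formula or invariant theory. It also applies to complex matrices and shows that both integrals converge absolutely.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge 3$ and a graph $G$ without self-loops that has $n+1$ vertices and $2n$ edges, numbered $1,\dots,2n$. Two numbers are attached to $G$, one by integrating over edge parameters and one by integrating over the positions of the vertices in $\C$. Portner \cite{Por26} proved that they agree. We give a simpler proof of his theorem.

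The first number is Brown's canonical integral \cite{Bro21}. Direct the edges, delete one column of the edge--vertex incidence matrix to get a $2n\times n$ matrix $A$, and put $L_G=A^{T}\diag(x_1,\dots,x_{2n})A$. Then
\[
\Ican(G)=\int_{\sigma_{2n}}\tr\big((L_G^{-1}\dd L_G)^{2n-1}\big),
\]
where $\sigma_{2n}\subset\mathbb{RP}^{2n-1}$ is the simplex on which all $x_e>0$. For disconnected $G$ one sets $\Ican(G)=0$.

The second number is the integral of Rossi and Willwacher \cite{RW14}, normalised as in \cite{Por26}. Let $Z_n$ be the space of $n+1$ distinct labelled points of $\C$ modulo complex affine maps, and let $z_e$ be the difference of the endpoints of the edge $e$. Then
\[
\IRW(G)=\frac{1}{(2\pi i)^{n-1}}\int_{Z_n}\sum_{l\ne d}(-1)^{l+d+(l<d)}\log\abs{z_l}^2\bigwedge_{e\ne l,d}\dlog\abs{z_e}^2 .
\]
The sum is over ordered pairs of distinct edges, and $(l<d)\in\{0,1\}$ is the truth value of $l<d$.

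\begin{theorem}[{\cite[Theorem 1.1]{Por26}}]\label{thm:graphs}
$\IRW(G)=\Ican(G)$.
\end{theorem}

Portner deduces from this that canonical integrals are single-valued multiple zeta values. The identity is also an input to the work of Brown, Panzer and Portner on the cohomology of $\mathrm{GL}_n(\Z)$ \cite{BPP26}.

\begin{remark}\label{rem:sign}
The sign in Theorem~\ref{thm:graphs} depends on orientations. We orient $\sigma_{2n}$ by $\Omega(x)=\sum_e(-1)^{e-1}x_e\bigwedge_{f\ne e}\dd x_f$, and we give $Z_n$ the \emph{opposite} of its complex orientation. This is the choice that yields the values of $\IRW$ stated in \cite{Por26}. With the complex orientation the identity reads $\IRW=-\Ican$; see also Remark~\ref{rem:signmatrix}.
\end{remark}

\subsection{An example}\label{sec:example}
The three-wheel gives a check on the sign, which is not used later. With the labelling of \cite[\S1.1]{Por26}, the rows of $A$ are the linear forms
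\[
z_1,\quad z_2,\quad z_3,\quad z_2-z_1,\quad z_3-z_2,\quad z_1-z_3 .
\]
The canonical form is $10\,\Omega(x)/\det(L_G)^2$, so $\Ican>0$; the value is $60\zeta(3)$. On the other side, put $\mu(z)=\dlog\abs{z}^2\wedge\dlog\abs{z-1}^2$. Corollary~\ref{cor:oneterm} below, with $l=5$ and $d=1$, gives
\[
\IRW=\frac{5}{4\pi^2}\int_{\C^2}\log\frac{1}{\abs{z_2-z_3}^2}\;\mu(z_2)\wedge\mu(z_3),
\]
where $\C^2$ has its complex orientation. This is a logarithmic energy of a non-zero charge distribution of total charge zero, so it is positive too.

\subsection{The Grassmannian polylogarithm}
The proof shows that a single summand already determines $\IRW$, which recovers the formula of \cite[\S1.5]{Por26}.

\begin{corollary}\label{cor:oneterm}
For any two edges $l\neq d$, in the chart $z_d=1$ of $Z_n$,
\[
\IRW(G)=(2n-1)\frac{(-1)^{l+d+(l<d)}}{(2\pi i)^{n-1}}\int_{Z_n}\log\abs{z_l}^2\bigwedge_{e\ne l,d}\dlog\abs{z_e}^2 .
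\]
\end{corollary}

Up to normalisation, this is Goncharov's Grassmannian $n$-logarithm of the hyperplanes $z_e=0$. Goncharov showed that this function represents the Borel class, and asked how it compares with the integral of the Borel form over an ideal simplex \cite[\S5, \S7.4]{Gon05}. Rojas \cite[Theorem A]{Roj26}, working independently of Portner, answered the question for complex configurations. His argument is the shortest earlier route to Theorem~\ref{thm:graphs} that we know. Thus the identities proved here are known, and our contribution is the proof. We compare it with the earlier ones in \S\ref{sec:comments}.

\section{Overview}

This section states the theorem for matrices and outlines the argument. Section~\ref{sec:properties} establishes elementary properties of the two integrals. Section~\ref{sec:main} derives the main theorems from two evaluations of one auxiliary integral, which are carried out in Sections~\ref{sec:position} and~\ref{sec:parameter}. Appendix~\ref{app} proves two standard facts of integration.

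\subsection{The statement for matrices}
Let $n\ge2$, and let $A\in\C^{2n\times n}$ have non-zero rows $a_1,\dots,a_{2n}$, viewed as linear forms on $\C^n$. Put
\[
N=2n-1,\qquad \kappa=\frac{(2i)^{2n-1}}{2(2\pi i)^n}=\frac{(2i)^{n-1}}{2\pi^n},\qquad u_e=\abs{a_ez}^2,\qquad \omega_l=\bigwedge_{e\ne l}\darg(a_ez).
\]
Let $\Conf_A\subset\C^n$ be the set where all $u_e>0$, and let $C_A=\Conf_A/\R_{>0}$. We regard $C_A$ as an open subset of full measure in the unit sphere $S\subset\C^n$. The sphere carries its usual orientation as the boundary of the ball, and $C_A$ carries the opposite one, so that $\int_{C_A}=-\int_S$. Define
\[
\IRW(A)=\kappa\int_{C_A}\sum_{l=1}^{2n}(-1)^{l-1}\log(u_l)\,\omega_l .
\]
If $A$ has rank $n$, then $L=A^*\diag(x)A$ is positive definite when all $x_e>0$, and we define
\[
\Ican(A)=\int_{\sigma_{2n}}\beta,\qquad \beta=\tr\big((L^{-1}\dd L)^{N}\big).
\]

\begin{theorem}\label{thm:matrices}
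Let $A\in\C^{2n\times n}$ have rank $n\geq 2$ and no zero row. Both integrals converge absolutely, and for all $l\ne d$,
\begin{equation}\label{eq:main}
\IRW(A)=\Ican(A)=(-1)^{l-1}N\kappa\int_{C_A}\log\frac{u_l}{u_d}\;\omega_l .
\end{equation}
\end{theorem}

For real $A$ and $n\ge3$, the first equality is \cite[Theorem 2.2]{Por26}.

\begin{remark}\label{rem:signmatrix}
For real $A$ both sides vanish unless $n$ is odd. In \cite{Por26} the orientation of $C_A$ is induced by $\bigwedge_j\dd z_j\wedge\dd\bar z_j$, which is imaginary for odd $n$, so a sign remains to be chosen. The computation in \cite[\S6]{Por26} uses $\int_\C(1+\abs{z}^2)^{-2}\,\dd z\wedge\dd\bar z=2\pi i$, and for odd $n$ this is our choice. The complex orientation named in \cite[Proposition 3.5]{Por26} gives the other sign, as \S\ref{sec:example} confirms.
\end{remark}

\subsection{The idea of the proof}\label{sec:idea}
Fix $l\ne d$. Use the chart $x_l=1$ of $\sigma_{2n}$, with coordinates $x=(x_e)_{e\ne l}\in\R_{>0}^N$ and Lebesgue measure $\dd x$. Set
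\begin{equation}\label{eq:aux}
q=\sum_{e\ne l}x_eu_e,\qquad F=\frac1{(u_l+q)^{N}}-\frac1{(u_d+q)^{N}},\qquad \eta=\Big(\prod_{e\ne l}u_e\Big)\omega_l ,
\end{equation}
and consider
\[
\Iaux=\int_{\R_{>0}^N\times S}F\,\eta\,\dd x ,
\]
where $\eta$ is read as a signed measure on $S$. The integral over $x$ is elementary and produces $\log(u_d/u_l)\,\omega_l$. The integral over $S$ turns the first term of $F$ into the canonical form and the second term into zero. The sign of $F$ does not depend on $x$. Therefore $\Iaux$ converges absolutely as soon as the last integral in \eqref{eq:main} does, and the two integrations can be exchanged.

\subsection{Comments on the earlier proofs}\label{sec:comments}
Two ideas come from Portner: to integrate over a product of parameter space and position space, and to subtract a term in which $u_l$ is replaced by $u_d$. His auxiliary integral lives on $\sigma_{2n}\times\C^n$ and does not converge absolutely. He therefore truncates the simplex and removes the truncation using partial fractions and estimates for divided differences. He reaches the canonical form through analytic continuation, Dodgson polynomials and an identity between determinants and permanents \cite[\S\S4--7]{Por26}. Our integral \eqref{eq:aux} requires none of these steps.

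Rojas first proves a transgression formula for strictly positive functions on a closed manifold \cite[Theorem 1.4]{Roj26}. Its proof uses Stokes' theorem, the Genocchi--Hermite formula and the Poincar\'e lemma, and it features the same exponent $N$ as \eqref{eq:aux}. He applies the formula to positive definite Hermitian forms, draws on Goncharov's infinitesimal cocycle, and then extends the result to forms of rank one. We work with forms of rank one throughout, so neither the transgression formula nor the extension is needed.

Our Theorem~\ref{thm:sphere} is a version on the sphere of Goncharov's expression for the Borel cocycle as an integral over $\mathbb{CP}^{n-1}$ \cite[\S5]{Gon05}. It also reflects the classical fact that the top primitive class of $U(n)$ is pulled back from $S^{2n-1}$. Goncharov shows that two invariant cocycles are proportional and then evaluates both on a special element. We obtain the identity together with its constant by expanding a Pfaffian. The cancellation in that expansion is the vanishing of even alternating traces, familiar from Rosset's proof of the Amitsur--Levitzki theorem \cite{Ros76}. It plays the part of the cancellation of even cycles in \cite[\S7]{Por26}.

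\subsection{Notation}
Wedge products and lists indexed by $e$ are in increasing order. We write $\Alt f(B_1,\dots,B_k)=\sum_{\tau\in\mathbb S_k}\sgn(\tau)f(B_{\tau(1)},\dots,B_{\tau(k)})$ and
\[
T_k(B_1,\dots,B_k)=\Alt\tr(B_1\cdots B_k).
\]
For a Hermitian matrix $H$, let $\eta_H=\im(z^*H\,\dd z)$, a real one-form on $\C^n$. With $H_e=a_e^*a_e$ we have
\begin{equation}\label{eq:dictionary}
L=\sum_ex_eH_e,\qquad u_e=z^*H_ez,\qquad \eta_{H_e}=u_e\darg(a_ez),\qquad \eta=\bigwedge_{e\ne l}\eta_{H_e}.
\end{equation}

\section{Properties of the two integrals}\label{sec:properties}

\subsection{RW-integrals}
Here $A$ may have any rank. The following two observations also appear in \cite[\S3]{Por26}.

\begin{lemma}\label{lem:omega}
\textup{(a)} $\sum_l(-1)^{l-1}\omega_l=0$. \textup{(b)} If the rows $a_e$ with $e\ne l$ have rank less than $n$, then $\omega_l=0$.
\end{lemma}

\begin{proof}
(a) The $2n$-form $\bigwedge_e\darg(a_ez)$ vanishes because $\dim C_A=2n-1$. Contract it with the generator of the rotations $z\mapsto e^{it}z$, on which every $\darg(a_ez)$ takes the value $1$.

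(b) The $2n-1$ factors of $\omega_l$ all vanish on a common complex line in $\C^n$, so they are linearly dependent.
\end{proof}

By (a), the integrand of $\IRW(A)$ does not change when $z$ is rescaled. Moreover, for every $d$,
\begin{equation}\label{eq:ratio}
\sum_{l}(-1)^{l-1}\log(u_l)\,\omega_l=\sum_{l\ne d}(-1)^{l-1}\log\frac{u_l}{u_d}\;\omega_l .
\end{equation}

Convergence of such integrals is well known \cite{Gon05,RW14}. We include a direct proof. It rests on the injectivity of the argument map of a linear space at its regular points, which Nisse and Passare use in \cite{NP12}.

\begin{proposition}\label{prop:convergence}
For $l\ne d$, the form $\log(u_l/u_d)\,\omega_l$ is absolutely integrable on $C_A$.
\end{proposition}

\begin{proof}
Let $\Phi=(\arg a_ez)_{e\ne l}\colon C_A\to(\R/2\pi\Z)^N$, so that $\omega_l$ is the pullback of the standard volume form. Let $U$ be the open set where $\omega_l\ne0$; we may assume that it is not empty. For $\varphi$ in the torus, define the real linear map
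\[
M_\varphi\colon\C^n=\R^{N+1}\to\R^N,\qquad w\mapsto\big(\im(e^{-i\varphi_e}a_ew)\big)_{e\ne l}.
\]
Let $z\in U$ and $\varphi=\Phi(z)$. Then $M_\varphi z=0$, and at $z$ the form $\darg(a_ez)$ is the $e$-th row of $M_\varphi$ divided by $\abs{a_ez}$. Hence $M_\varphi$ has rank $N$ and kernel $\R z$. As $\Phi(-z)\ne\Phi(z)$, the local diffeomorphism $\Phi|_U$ is injective.

By Cramer's rule, $\R z$ is spanned by the vector $w(\varphi)$ of signed maximal minors of $M_\varphi$. So $u_l/u_d=P_l(\varphi)/P_d(\varphi)$, where $P_k(\varphi)=\abs{a_kw(\varphi)}^2$ is a trigonometric polynomial that does not vanish on $\Phi(U)$. Therefore
\[
\int_{C_A}\Big\lvert\log\frac{u_l}{u_d}\;\omega_l\Big\rvert=\int_{\Phi(U)}\abs{\log P_l-\log P_d}\,\dd\varphi ,
\]
which is finite by Lemma~\ref{lem:mahler}.
\end{proof}

\subsection{Canonical integrals}

\begin{lemma}\label{lem:traces}
\textup{(a)} $T_k=0$ for even $k\geq 2$. \textup{(b)} $T_N(B_1,\dots,B_N)=0$ whenever the identity matrix $\mathbf 1$ is a linear combination of the $B_j$.
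\end{lemma}

\begin{proof}
A cyclic shift of $k$ factors preserves the trace and has sign $(-1)^{k-1}$. This proves (a). Since $N$ is odd, it also gives $T_N(\mathbf 1,B_2,\dots,B_N)=N\,T_{N-1}(B_2,\dots,B_N)=0$. Now (b) follows because $T_N$ is multilinear and alternating.
\end{proof}

The form $\beta$ is homogeneous of degree zero, and by (b) its contraction with $\sum_e x_e\,\partial/\partial x_e$ vanishes. It therefore descends to $\sigma_{2n}$. In the chart $x_l=1$ we have $L^{-1}\dd L=\sum_{e\ne l}L^{-1}H_e\,\dd x_e$ and $\Omega(x)=(-1)^{l-1}\bigwedge_{e\ne l}\dd x_e$, so
\begin{equation}\label{eq:canchart}
\Ican(A)=(-1)^{l-1}\int_{\R_{>0}^N}T_N\big((L^{-1}H_e)_{e\ne l}\big)\,\dd x,\qquad L=H_l+\sum_{e\ne l}x_eH_e .
\end{equation}

\section{Proofs of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:matrices}]
Fix $l\ne d$. By Theorem~\ref{thm:position}, $\Iaux$ converges absolutely, so Fubini's theorem applies to it. Integrating over $S$ first, Theorem~\ref{thm:parameter} shows that \eqref{eq:canchart} converges absolutely and equals $(-1)^{l-1}N!\,\kappa\,\Iaux$. Integrating over $x$ first, Theorem~\ref{thm:position} then gives
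\[
\Ican(A)=(-1)^{l-1}N\kappa\int_S\log\frac{u_d}{u_l}\;\omega_l=(-1)^{l-1}N\kappa\int_{C_A}\log\frac{u_l}{u_d}\;\omega_l .
\]
Keep $d$ fixed and average over the $N$ indices $l\ne d$. By \eqref{eq:ratio} and Proposition~\ref{prop:convergence}, the average of the right-hand sides is the absolutely convergent integral $\IRW(A)$.
\end{proof}

To pass to graphs we integrate out the rotations, as in \cite[Proposition 3.5]{Por26}.

\begin{proof}[Proof of Theorem~\ref{thm:graphs} and Corollary~\ref{cor:oneterm}]
Let $A$ be the reduced incidence matrix, and place the deleted vertex at $0$. For any linear form $\lambda\ne0$, the set $Y=\{y\in\Conf_A:\lambda(y)=1\}$ agrees with $Z_n$ up to null sets. The map $(t,y)\mapsto e^{it}y$ identifies $S^1\times Y$ with $C_A$ up to a null set. The orientation of $S$ corresponds to $\dd t$ followed by the complex orientation of $Y$. Hence that of $C_A$ corresponds to $\dd t$ followed by our orientation of $Z_n$.

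Write $\theta_e=\darg(a_ey)$. Since $\dim_\R Y=N-1$,
\[
\omega_l=\bigwedge_{e\ne l}(\dd t+\theta_e)=\dd t\wedge\sum_{d\ne l}(-1)^{d-1+(l<d)}\bigwedge_{e\ne l,d}\theta_e .
\]
The forms $2i\theta_e$ and $\dlog u_e$ on $Y$ differ only in the sign of their antiholomorphic parts, and forms of top degree on $Y$ have type $(n-1,n-1)$. Thus
\[
(2i)^{2n-2}\bigwedge_{e\ne l,d}\theta_e=(-1)^{n-1}\bigwedge_{e\ne l,d}\dlog u_e .
\]
Integrating over $t$ and using $2\pi\kappa\,(2i)^{2-2n}=(2\pi i)^{1-n}$, we obtain $\IRW(A)=(-1)^{n-1}\IRW(G)$. The factor $(-1)^{n-1}$ can be dropped. Indeed, for real $\lambda$ complex conjugation preserves the integrand on $Y$ and multiplies the orientation by $(-1)^{n-1}$.

If $G$ is connected, then $A$ has rank $n$ and Theorem~\ref{thm:matrices} applies. Otherwise every $\omega_l$ vanishes by Lemma~\ref{lem:omega}(b), and both integrals are zero. The corollary is the same computation applied to the last integral in \eqref{eq:main}, with $\lambda=a_d$, so that $u_d=1$ and $\theta_d=0$.
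\end{proof}

\section{Integrating out the parameters -- Theorem \ref*{thm:position}}\label{sec:position}

\begin{theorem}\label{thm:position}
The integral $\Iaux$ converges absolutely, and
\[
\Iaux=\frac1{(N-1)!}\int_S\log\frac{u_d}{u_l}\;\omega_l .
\]
\end{theorem}

\begin{proof}
Fix $z\in C_A$. For $r>0$, integrating one variable at a time gives
\[
\int_{\R_{>0}^N}\frac{\dd x}{(r+q)^{N+1}}=\frac{1}{N!\;r\prod_{e\ne l}u_e}.
\]
Now $F=N\int_{u_l}^{u_d}(r+q)^{-N-1}\,\dd r$ has the sign of $u_d-u_l$ for all $x$. By Tonelli's theorem,
\[
\int_{\R_{>0}^N}F\,\dd x=\frac{\log(u_d/u_l)}{(N-1)!\prod_{e\ne l}u_e},\qquad
\int_{\R_{>0}^N}\abs{F}\,\dd x=\frac{\abs{\log(u_d/u_l)}}{(N-1)!\prod_{e\ne l}u_e}.
\]
Recall that $\eta=(\prod_{e\ne l}u_e)\,\omega_l$. The second formula and Proposition~\ref{prop:convergence} give absolute convergence, and the first gives the value.
\end{proof}

\section{Integrating out the positions -- Theorem \ref*{thm:parameter}}\label{sec:parameter}

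\begin{theorem}\label{thm:parameter}
For every $x\in\R_{>0}^N$, with $L$ as in \eqref{eq:canchart},
\[
N!\,\kappa\int_SF\,\eta=T_N\big((L^{-1}H_e)_{e\ne l}\big).
\]
\end{theorem}

We deduce this from a formula for the alternating trace.

\begin{theorem}\label{thm:sphere}
Let $K_1,\dots,K_N$ and $P$ be Hermitian $n\times n$ matrices, with $P$ positive definite. Then
\[
N!\,\kappa\int_S\frac{\eta_{K_1}\wedge\dots\wedge\eta_{K_N}}{(z^*Pz)^N}=T_N(P^{-1}K_1,\dots,P^{-1}K_N).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:parameter}]
By \eqref{eq:dictionary} we have $u_l+q=z^*Lz$. So Theorem~\ref{thm:sphere} shows that the first term of $F$ contributes the stated right-hand side. It remains to see that the second term contributes zero.

Write $u_d+q=z^*Pz$ with $P=H_d+\sum_{e\ne l}x_eH_e$. If $P$ is singular, the rows $a_e$ with $e\ne l$ have rank less than $n$, and $\eta=0$ by Lemma~\ref{lem:omega}(b). Otherwise the contribution is $-T_N((P^{-1}H_e)_{e\ne l})$, by Theorem~\ref{thm:sphere}. Since $d\ne l$, the matrix $\mathbf 1=P^{-1}P$ is a linear combination of these arguments, so the contribution vanishes by Lemma~\ref{lem:traces}(b).
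\end{proof}

\subsection{Proof of Theorem~\ref{thm:sphere}}
We first reduce to $P=\mathbf 1$. As $z^*Kz$ is real for Hermitian $K$, the form $\eta_K/(z^*Pz)$ is unchanged when $z$ is multiplied by a positive function. Put $g=P^{-1/2}$. The diffeomorphism $z\mapsto gz/\abs{gz}$ of $S$ preserves the orientation and pulls this form back to $\eta_{gKg}$. By cyclicity of the trace, $T_N((gK_jg)_j)=T_N((P^{-1}K_j)_j)$. So we may assume that $P=\mathbf 1$.

The form $\eta_{K_j}$ is the Euclidean dual of the vector $v_j=iK_jz$, and $v_0=z$ is the outward unit normal of $S$. Hence, on $S$,
\[
\eta_{K_1}\wedge\dots\wedge\eta_{K_N}=\det\nolimits_\R(v_0,v_1,\dots,v_N)\,\dd S ,
\]
where $\dd S$ is the surface measure. The real determinant on $\C^n$ is $s^{\wedge n}/n!$, where $s(v,w)=\im(v^*w)$ is the standard symplectic form. In other words it is the Pfaffian
\[
\det\nolimits_\R(v_0,\dots,v_N)=\frac{1}{2^{n-1}(n-1)!}\Alt\big[s(v_0,v_1)\,s(v_2,v_3)\cdots s(v_{N-1},v_N)\big],
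\]
with alternation over the indices $1,\dots,N$. For $j,k\ge1$ we have
\[
s(v_0,v_j)=z^*K_jz,\qquad s(v_j,v_k)=\frac1{2i}\,z^*(K_jK_k-K_kK_j)z .
\]
The two terms of each commutator contribute equally to the alternation. With
\[
B_1=K_1,\quad B_2=K_2K_3,\quad\dots,\quad B_n=K_{N-1}K_N,
\]
we therefore have
\[
\det\nolimits_\R(v_0,\dots,v_N)=\frac{1}{(2i)^{n-1}(n-1)!}\Alt\prod_{k=1}^nz^*B_kz ,
\]
where $\Alt$ permutes the $K_j$. Integrate over $S$ by Lemma~\ref{lem:wick}. Since $\kappa=(2i)^{n-1}/(2\pi^n)$, the result is
\begin{equation}\label{eq:cycles}
N!\,\kappa\int_S\eta_{K_1}\wedge\dots\wedge\eta_{K_N}=\frac1{(n-1)!}\sum_{\tau\in\mathbb S_n}\Alt\prod_{\substack{(k_1\,\cdots\,k_r)\\ \text{cycle of }\tau}}\tr(B_{k_1}\cdots B_{k_r}).
\end{equation}

A cycle of $\tau$ that does not contain $1$ gives the trace of a product of an even number of the $K_j$. Alternating over these matrices alone already yields zero, by Lemma~\ref{lem:traces}(a). So only the $(n-1)!$ cycles $\tau=(1\,k_2\cdots k_n)$ of length $n$ remain. For each of them, $B_1B_{k_2}\cdots B_{k_n}$ arises from $K_1\cdots K_N$ by permuting blocks of length two, which is an even permutation. Each therefore contributes $T_N(K_1,\dots,K_N)$ to the sum in \eqref{eq:cycles}, and the theorem follows. \qed

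\appendix
\section{Two standard integrals}\label{app}

The first is Wick's formula, restricted to the sphere.

\begin{lemma}\label{lem:wick}
For complex $n\times n$ matrices $B_1,\dots,B_n$,
\[
\int_S\prod_{k=1}^nz^*B_kz\;\dd S=\frac{2\pi^n}{N!}\sum_{\tau\in\mathbb S_n}\ \prod_{\substack{(k_1\,\cdots\,k_r)\\ \text{cycle of }\tau}}\tr(B_{k_1}\cdots B_{k_r}).
\]
\end{lemma}

\begin{proof}
For multi-indices $\alpha,\gamma$, the Lebesgue integral of $\bar z^\alpha z^\gamma e^{-\abs{z}^2}$ over $\C^n$ is $\pi^n\alpha!\,\delta_{\alpha\gamma}$. If $\abs{\alpha}=\abs{\gamma}=n$, the radial part of this integral is $\int_0^\infty r^{4n-1}e^{-r^2}\,\dd r=N!/2$. Hence
\[
\int_S\prod_{k=1}^n\bar z_{i_k}z_{j_k}\,\dd S=\frac{2\pi^n}{N!}\,\#\{\tau\in\mathbb S_n: j_k=i_{\tau(k)}\text{ for all }k\}.
\]
Multiply by $\prod_k(B_k)_{i_kj_k}$ and sum over all indices.
\end{proof}

The second is the finiteness of the Mahler measure.

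\begin{lemma}\label{lem:mahler}
If $P$ is a non-zero trigonometric polynomial in $\varphi_1,\dots,\varphi_m$, then $\log\abs{P}$ is integrable on $(\R/2\pi\Z)^m$.
\end{lemma}

\begin{proof}
As $P$ is bounded, it suffices to show that the mean of $\log\abs{P}$ is not $-\infty$. Let $P_0$ be the coefficient of the highest power of $e^{i\varphi_m}$ in $P$. Jensen's formula gives $\frac1{2\pi}\int_0^{2\pi}\log\abs{P}\,\dd\varphi_m\ge\log\abs{P_0}$, and the claim follows by induction on $m$.
\end{proof}

\end{document}
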